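\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\hat{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The Vojta conjecture locates the small points of arboreal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\infty$ be the field cut out by an arboreal Galois representation with open image, attached to a rational map of any degree over a number field. Assuming Vojta's conjecture for rational surfaces, we show that for every rational map $g$, all but finitely many points of $K_\infty$ of small $g$-canonical height come from the preimage tree through finitely many preperiodic correspondences. It follows that $K_\infty$ has the Bogomolov property, for the Weil height and for N\'eron--Tate heights, and that the dynamical Lehmer conjecture holds on $K_\infty$.
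\end{abstract}
\maketitle

The torsion points of an elliptic curve over $\QQ$ generate a field whose Galois group is usually far from abelian. Habegger \cite{Ha} proved that this field nevertheless has the \emph{Bogomolov property}: the nonzero values of the Weil height on it are bounded away from zero. Amoroso and Terracini \cite{AT} have taken up the same question for other Galois representations. For fields generated by radicals the property fails, since the radicals themselves are small. R\'emond \cite{Re} conjectures that such fields have no small points besides the obvious ones; see \cite{Am,CDPT} for known cases.

Both questions arise for the field generated by the iterated preimages of a point under a rational map $f$. Does it have the Bogomolov property? And do the preimages account for all of its points of small canonical height? For postcritically infinite $f$, we know of answers only to the first question, and only when the field has bounded local degrees at some prime \cite{BZ} or lies in a finite extension of a totally real field. In this paper we answer both whenever the arboreal representation has open image, assuming Vojta's conjecture. Proofs of that conjecture have recently been announced; see Remark \ref{status}.

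\emph{Notation}: Let $K$ be a number field, let $f\in K(x)$ have degree $d\geq2$, and let $A\subset\PP^1(K)$ be finite and nonempty. Put $T_n=f^{-n}(A)$, $K_n=K(T_n)$ and $K_\infty=\bigcup K_n$. The sets $T_n$ are the levels of a forest $T$, made of one rooted tree $T^a$ for each $a\in A$. We say that $(f,A)$ has \emph{open image} if no point of $A$ is postcritical and $\Gal(K_\infty/K)$ has finite index in $\prod_{a\in A}\Aut(T^a)$. We write $h$ for the absolute logarithmic height and $\hh_g$ for the canonical height of a map $g$. An \emph{$(f,g)$-correspondence} is an irreducible curve in $\PP^1\times\PP^1$ over $\Kbar$ that dominates both factors and is preperiodic under $(f^r,g^s)$, for some $r,s\geq1$ with $\deg f^r=\deg g^s$.

\begin{theorem}\label{main}
Suppose that $(f,A)$ has open image and that Vojta's conjecture holds for rational surfaces. Let $g\in\Kbar(x)$ have degree at least $2$. Then there exist $\epsilon>0$ and a finite, possibly empty, set $\mathcal{Z}$ of $(f,g)$-correspondences such that all but finitely many $x\in\PP^1(K_\infty)$ with $\hh_g(x)<\epsilon$ satisfy
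\[(\beta,x)\in Z\quad\text{for some }\beta\in T\text{ and some }Z\in\mathcal{Z}.\]
\end{theorem}

Such points really are small: if $\beta\in T_n$ and $(\beta,x)\in Z$, then $\hh_g(x)=O(d^{-n})$ by (\ref{comparable}) below. They play the part of the division group in R\'emond's conjecture.

The open image hypothesis is expected to be the typical case. With $A=\{0\}$ it holds for $x^2-x+1$ by \cite{Od} and for $x^2+1$ by \cite{St}, and there are examples in every degree \cite{BJ,Sp}. Under conjectures of Vojta type it holds for large classes of quadratic and cubic polynomials \cite{BT,GNT,Hi}. Such conjectures are also used by Peng and Tucker \cite{PT}, who show that Galois-isomorphic preimage trees of postcritically infinite polynomials come from periodic curves. For canonical heights over infinite extensions, the closest result we know is that of Ferraguti and Pagano \cite{FP}, which concerns $K^{\mathrm{ab}}$. Theorem \ref{main} has the following consequences; the third is the dynamical Lehmer conjecture \cite[Conjecture 3.25]{SiADS} for the points of $K_\infty$.

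\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $g$ is postcritically finite, then for some $\epsilon>0$ only finitely many $x\in\PP^1(K_\infty)$ have $\hh_g(x)<\epsilon$. In particular, $K_\infty$ has the Bogomolov property.
\item[\textup{(2)}] Let $J/K$ be an abelian variety, with the N\'eron--Tate height of an ample symmetric line bundle. For some $\epsilon>0$, only finitely many points of $J(K_\infty)$ have height less than $\epsilon$.
\item[\textup{(3)}] There is $c_g>0$ such that $\hh_g(x)\geq c_g/[K(x):K]$ for all $x\in\PP^1(K_\infty)$ that are not preperiodic for $g$. If no point of $A$ is preperiodic for $f$, then $g$ has only finitely many preperiodic points in $\PP^1(K_\infty)$.
\item[\textup{(4)}] If $f$ is a quadratic polynomial, then for some $\epsilon>0$ all but finitely many $x\in K_\infty$ with $\hh_f(x)<\epsilon$ lie in $T$.
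\end{enumerate}
\end{corollary}

Our Diophantine hypothesis is the following case of \cite[Conjecture 3.4.3]{Vo1}.

\begin{conjecture}[Vojta]\label{vojta}
Let $X$ be a smooth projective rational surface over a number field $L$. Let $D$ be a normal crossings divisor on $X$, possibly zero, let $H$ be ample, let $S$ be a finite set of places, and let $\epsilon>0$. Then for all $P\in X(L)$ outside a proper closed subset,
\[m_S(D,P)+h_{K_X}(P)\leq\epsilon\,h_H(P)+O(1),\]
where $m_S(D,P)$ is the sum over $S$ of the local heights of $P$ with respect to $D$.
\end{conjecture}

\begin{remark}\label{status}
Proofs of Vojta's conjecture were announced in December 2026, by Alp\"oge and in the preprint \cite{OAI}. We have not checked them, so we keep Conjecture \ref{vojta} as a hypothesis. It is our only conjectural input and is used only in Lemma \ref{diophantine}. Granting the announcements, Theorem \ref{main} and Corollary \ref{cor} hold for every pair $(f,A)$ with open image.
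\end{remark}

\begin{proof}[Proof \,(Theorem)]
In \cite{GNT} and \cite{Hi}, a conjectural height bound yields a square-free primitive prime divisor at each large level, and one such prime makes the Galois group grow. We show that these primes carry almost all of the height. Consequently, for any point $x$ of large level, a single automorphism $\sigma$ moving $x$ lies in many inertia groups at once. The resulting congruences $\sigma x\equiv x$ are too strong for a small point, unless it is algebraically tied to the tree. The use of such congruences for height bounds goes back to Amoroso and Dvornicich \cite{AD}.

Open image is preserved by finite extensions of $K$, so we may assume that $g$ and the critical values of $f$ are defined over $K$. An open subgroup contains the pointwise stabilizer of some level $T_{n_0}$. Replacing $K$ by $K_{n_0}$ and $A$ by $T_{n_0}$, we may therefore assume that $\Gal(K_\infty/K)=\prod_a\Aut(T^a)$. Let $W_i$ be the automorphism group of the $d$-ary rooted tree of height $i$. Then
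\begin{equation}\label{product}
\Gal(K_{m+i}/K_m)=\prod_{\beta\in T_m}W_i,\qquad\text{and}\qquad[K(\beta):K]=d^m\ \text{ for }\beta\in T_m.
\end{equation}

The \emph{weight} of a prime $\fq$ of a number field $L$ is $w(\fq)=\log N\fq/[L:\QQ]$. The weight of a finite set of primes is the sum of their weights. For distinct $x,y\in\PP^1(L)$, put $(x\cdot y)_\fq=\ord_\fq(x_0y_1-x_1y_0)$, using coordinates that are primitive at $\fq$. The product formula gives
\begin{equation}\label{liouville}
\sum_\fq(x\cdot y)_\fq\,w(\fq)\leq h(x)+h(y)+\log2.
\end{equation}
Let $V$ be the set of critical values of $f$. Then $B_n=\bigcup_{0\leq j<n}f^j(V)$ is the branch locus of $f^n$, and $B_\infty=\bigcup B_n$ is disjoint from $T$. We write $\Delta$ for the diagonal of $\PP^1\times\PP^1$.

\begin{lemma}\label{group}
The geometric monodromy group of $f^i$ is $W_i$ for all $i$. For every finite set $F\subset\PP^1(\Kbar)$ there is $\ell\geq1$ such that the inertia groups over points outside $F$ generate a subgroup of $W_\ell$ containing $\ker(W_\ell\to W_{\ell-1})$. In particular, $B_\infty$ is infinite.
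\end{lemma}

\begin{proof}
Let $K'/K$ be finite. For large $m$ and $\beta\in T_m$, the equation $f^i(X)=\beta$ has Galois group $W_i$ over $K'K_m$. Hence $f^i(X)=t$ has Galois group $W_i$ over $K'(t)$. As $K'$ is arbitrary, the first assertion follows.

Let $W=\varprojlim W_i$, let $\St(m)\leq W$ be the pointwise stabilizer of level $m$, and let $N$ be the closed normal subgroup generated by the inertia groups over points outside $F$. By the Riemann existence theorem, $W/N$ is topologically finitely generated. The group $W$ is not, since it has an independent sign character for each level. Thus some $\tau\in N$ moves a vertex, say of level $m$.

We now use the double commutator trick from the theory of branch groups \cite{Gr}. If $\rho$ and $\rho'$ are supported on the subtree rooted at that vertex, then $[\rho,\rho']=[[\tau,\rho],\rho']\in N$. By normality, $N$ contains the commutator subgroup of $\St(m)$. Since $\St(m)$ is topologically generated by involutions, its image in $W/N$ is abelian and killed by $2$. This image is open, hence finitely generated, hence finite. So $N$ is open and contains $\St(\ell-1)$ for some $\ell$.
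\end{proof}

Call $b\in B_\infty$ \emph{late} if it is not preperiodic and, for all $m\geq0$,
\begin{equation}\label{late}
f^m(b)\notin B_m\qquad\text{and}\qquad f^m(b)\neq f^m(b')\ \text{ for all }b'\in B_\infty\setminus\{b\}.
\end{equation}
All but finitely many points of $B_\infty$ are late. Indeed, $B_\infty$ has finitely many preperiodic points, and its other points lie in finitely many grand orbits. Each of these grand orbits carries an integer-valued function $\iota$ with $\iota\circ f=\iota+1$, and the forward orbits of the critical values in it eventually merge. So there is $j_0$, exceeding the values of $\iota$ on $V$, such that this grand orbit contains exactly one point of $B_\infty$ with $\iota=j$ for each $j\geq j_0$. These points are late, and only finitely many others remain.

From now on, $\ell$ is the integer given by Lemma \ref{group} when $F$ is the set of points of $B_\infty$ that are not late.

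The next lemma contains all our uses of Conjecture \ref{vojta}. Under the $abc$ conjecture, part (a) follows from the method of \cite{GNT}; we deduce it directly by blowing up, in the spirit of \cite{Vo2}. Part (b) begins with Silverman's approach to greatest common divisors \cite{SiGCD}, which was applied to orbits in \cite{BT,Hu}. Open image lets us dispense with any genericity assumption on the orbits.

\begin{lemma}\label{diophantine}
Let $u\in B_\infty$ be a point that is not preperiodic, and let $k\to\infty$.
\begin{enumerate}
\item[\textup{(a)}] For $a\in A$, the primes $\fp$ of $K$ with $(f^k(u)\cdot a)_\fp=1$ have weight at least $(\hh_f(u)-o(1))\,d^k$.
\item[\textup{(b)}] Let $u'\in B_\infty$ satisfy $f^k(u')\neq f^k(u)$ for all $k$. The primes of $K$ modulo which both $f^k(u)$ and $f^k(u')$ are congruent to points of $A$ have weight $o(d^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
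(a) Fix $j$ and put $z=f^{k-j}(u)$ and $e_\fp=(f^k(u)\cdot a)_\fp$. Implied constants may depend on $j$. The divisor $D=(f^j)^*(a)$ is reduced of degree $d^j$. Choose a finite set $S$ of places, containing those above $2$ and $\infty$, such that $\mathcal{O}_S$ is a principal ideal domain, $f$ has good reduction outside $S$, and $D$ is \'etale over $\mathcal{O}_S$. For $\fp\notin S$, the number $e_\fp$ is the intersection multiplicity of $z$ with $D$. By Roth's theorem,
\begin{equation}\label{roth}
\sum_{\fp\notin S}e_\fp\,w(\fp)\geq(d^j-3)\,h(z)-O(1).
\end{equation}
Put $\mu=\sum_{\fp\notin S}\lfloor e_\fp/2\rfloor w(\fp)$, and let $y\in\mathcal{O}_S$ generate $\prod_{\fp\notin S}\fp^{\lfloor e_\fp/2\rfloor}$. By the unit theorem we may choose $y$ with $h(y)\leq\mu+O(1)$.

Blow up $\PP^1\times\PP^1$ along $D\times\{0\}$. Then blow up the points where the exceptional curves meet the strict transform of $D\times\PP^1$. Let $X$ be the resulting surface, $E$ the exceptional divisor of the second step, and $L_0,L_\infty$ the strict transforms of $\PP^1\times\{0\}$ and $\PP^1\times\{\infty\}$. If $H_1$ is the pullback of a point of the first factor, then
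\[K_X+L_0+L_\infty\sim E-2H_1.\]
Suppose that $\fp\notin S$ divides $y$, and let $t$ be a local equation of $D$. Then $t(z)/y^2$ is integral at $\fp$. So $(z,y)$ reduces into the chart of $X$ with coordinates $(t/y^2,y)$, which misses $L_0$ and in which $E$ has equation $y=0$. It follows that $(z,y)$ is $S$-integral with respect to $L_0+L_\infty$, and that $h_E(z,y)\geq\mu-O(1)$. Conjecture \ref{vojta} now gives
\[\mu-2h(z)\leq\tfrac14\big(h(z)+h(y)\big)+O(1)\]
outside a fixed curve. For all but finitely many $z$, we can avoid this curve by multiplying $y$ by a bounded power of $2$. Therefore $\mu\leq3h(z)+O(1)$.

Since $e\leq3\lfloor e/2\rfloor$ for $e\geq2$, inequality (\ref{roth}) shows that the primes with $e_\fp=1$ have weight at least $(d^j-12)h(z)-O(1)$. As $h(z)=d^{k-j}\hh_f(u)+O(1)$ and $j$ is arbitrary, (a) follows.

(b) Let $\gamma_k$ be the weight in question. It is bounded if $u'$ is preperiodic, so assume that $u'$ is not. Put $\Phi=(f,f)$ and $P_k=\Phi^k(u,u')$. Suppose that $\gamma_k\geq\eta d^k$ for some $\eta>0$ and all $k$ in an infinite set $\mathcal{K}$.

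Apply Conjecture \ref{vojta}, with the zero divisor, to the blow-up of $\PP^1\times\PP^1$ along $T_j\times T_j$. With finitely many exceptions, every prime counted by $\gamma_k$ is a prime at which $P_{k-j}$ meets the exceptional divisor $E$. Hence, unless $P_{k-j}$ lies on a certain curve depending on $j$,
\[\gamma_k\leq h_E(P_{k-j})+O_j(1)\leq3d^{k-j}\big(\hh_f(u)+\hh_f(u')\big)+O_j(1).\]
For large $j$, this inequality fails for all large $k\in\mathcal{K}$. After shrinking $\mathcal{K}$ by a diagonal argument, we obtain irreducible curves $Z_j$, for $j\geq0$, such that $P_{k-j}\in Z_j$ for all large $k\in\mathcal{K}$. These curves are defined over $K$, dominate both factors, differ from $\Delta$, and satisfy $\Phi(Z_{j+1})=Z_j$. By Faltings's theorem they have geometric genus at most $1$. Moreover $Z_0$ meets $A\times A$, since otherwise $\gamma_k$ would be bounded on $\mathcal{K}$.

Fix a point $z_0$ of the normalization of $Z_0$ lying over $A\times A$, and let $\delta_j$ be the degree of $Z_j\to Z_0$. Since $\Phi^j$ is \'etale over $A\times A$, the normalization of $Z_j$ has exactly $\delta_j$ points above $z_0$, and these have distinct images in $T_j\times T_j$. Let $\Sigma_j$ be the set of images. Then $\Phi(\Sigma_{j+1})=\Sigma_j$, and all the $\Sigma_j$ are stable under the open subgroup of $\Gal(\Kbar/K)$ that fixes $z_0$. For large $j$, the projection formula gives
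\[Z_j\cdot\Delta=\delta_j\,d^{-j}\,(Z_0\cdot\Delta)<\delta_j,\]
so $\Sigma_j$ contains a pair $(\beta,\beta')$ with $\beta\neq\beta'$. Fix such a $j$, so large that the image of the stabilizer of $z_0$ contains $\Gal(K_\infty/K_j)$. By (\ref{product}), the latter group is transitive on $f^{-i}(\beta)\times f^{-i}(\beta')$. This whole set therefore lies in $\Sigma_{j+i}$, and $Z_{j+i}\to Z_j$ has degree $d^{2i}$ for every $i$.

Write $M=\Kbar(x,y)$ for the function field of $Z_j$, and let $f^i(x_i)=x$ and $f^s(y_s)=y$. We have shown that for $s\leq i$, the field $M(x_i,y_s)$ has degree $d^{i+s}$ over $M$ and genus at most $1$. We finish by showing that it is too ramified for this.

For $b\in\PP^1(\Kbar)$, the numbers $\rho_i(b)=1-d^{-i}\#f^{-i}(b)$ are nondecreasing in $i$, and $\sum_b\rho_i(b)<2$ by Riemann--Hurwitz. So, apart from at most seven points $b$, we have $\rho_i(b)\leq1/4$ for all $i$. For these $b$, at least $d^i/2$ points of $f^{-i}(b)$ are unramified. Since $B_\infty$ is infinite, there is a place of $M$ at which $x$ avoids the excluded values, and at which $y$ is unramified and takes a value in some $B_s$. At least $d^i/2$ places of $M(x_i)$ are unramified over this place, and each of them ramifies in $M(x_i,y_s)$. Riemann--Hurwitz gives $0\geq-2d^s+d^i/2$, which is false for large $i$.
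\end{proof}

To pass from primes to automorphisms we use Beckmann's theorem on specializations \cite[Proposition 4.2]{Be}. Applied to the Galois closure of $f^\ell$, it says that the following holds outside a finite set of primes $\fp$ of $K$, namely wherever this cover has good tame reduction. Let $L/K$ be finite, let $\fP$ be a prime of $L$ above $\fp$, and let $\beta\in\PP^1(L)\setminus B_\ell$. If $\beta$ is congruent to no point of $B_\ell$ modulo $\fP$, then $\fP$ is unramified in $L(f^{-\ell}(\beta))$. If $(\beta\cdot b)_\fP=1$ for some $b\in B_\ell$, then the inertia groups above $\fP$ are conjugate in $W_\ell$ to the geometric inertia groups over $b$.

\begin{lemma}\label{key}
There is $c>0$ with the following property. Given $p_0$, let $n$ be sufficiently large in terms of $p_0$, and let $x$ be a point of a projective space that is defined over $K_n$ but not over $K_{n-1}$. Then there exist $\sigma\in\Gal(K_n/K)$, $\beta\in T_{n-\ell}$, $b\in B_\ell$, and a set $\cQ$ of primes of $K_n$ of residue characteristic greater than $p_0$, such that $\sigma x\neq x$, $w(\cQ)\geq c$, and
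\[\sigma x\equiv x\quad\text{and}\quad\beta\equiv b\pmod{\fq}\qquad\text{for all }\fq\in\cQ.\]
\end{lemma}

\begin{proof}
Put $m=n-\ell$. In the decomposition (\ref{product}) of $\Gal(K_n/K_m)$, identify each factor with the monodromy group of $f^\ell$ by specialization. The subgroup $\Gal(K_n/K_{n-1})$ moves $x$, and it is the product of the kernels of $W_\ell\to W_{\ell-1}$. By the choice of $\ell$, there are $\beta\in T_m$, a late point $b\in B_\ell$, and a geometric inertia group $I$ over $b$ in the factor indexed by $\beta$, such that some $\sigma\in I$ moves $x$. Let $a=f^m(\beta)$. There are only finitely many possible pairs $(a,b)$, so the estimates below are uniform in $x$.

Let $S$ consist of the primes of $K$ excluded in Beckmann's theorem, the primes of bad reduction of $f$, those of residue characteristic at most $\max\{p_0,d\}$, and those modulo which two points of $A$ are congruent. Let $\cP$ be the set of $\fp\notin S$ such that $(f^m(b)\cdot a)_\fp=1$ and no point of $B_n\setminus\{f^m(b)\}$ is congruent to a point of $A$. We claim that for large $m$,
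\begin{equation}\label{mass}
w(\cP)\geq\tfrac12\,\hh_f(b)\,d^m.
\end{equation}
By Lemma \ref{diophantine}(a), it suffices to bound the weight lost to the second condition. Fix $r\geq1$. By (\ref{liouville}), the points of $B_{m-r}$ remove weight $O(d^{m-r}+m)$, with a constant independent of $r$. Every other point of $B_n$ is $f^{m-r}(u')$ for some $u'$ in the finite set $B_{r+\ell}$. Put $u=f^r(b)$. If $f^k(u')=f^k(u)$ for some $k$, then $f^{m-r}(u')=f^m(b)$ for large $m$, and nothing is removed. Otherwise Lemma \ref{diophantine}(b) shows that the weight removed is $o(d^m)$. Taking $r$ large proves (\ref{mass}).

Let $\fp\in\cP$. The reduction of $f$ has degree $d$, which is less than the characteristic, so its critical values are the reductions of the points of $V$. By (\ref{late}), no point of $B_m$ is congruent to a point of $A$. Thus the reduction of $f^m$ is \'etale over the reduction of $A$. Consequently the points of $T_m$ remain distinct modulo each prime $\fP$ of $K_m$ above $\fp$, and $\fp$ is unramified in $K_m$. Moreover, exactly one point of $f^{-m}(a)$ is congruent to $b$ modulo $\fP$. As the Galois group is transitive on $f^{-m}(a)$, the primes $\fP$ above $\cP$ for which this point is $\beta$ have weight $d^{-m}w(\cP)\geq\hh_f(b)/2$.

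Fix such a $\fP$. By \'etaleness, $(\beta\cdot b)_\fP=(a\cdot f^m(b))_\fp=1$. If $\beta'\in T_m$ and $b'\in B_\ell$ are congruent modulo $\fP$, then $f^m(b')\in B_n$ is congruent to a point of $A$. Hence $f^m(b')=f^m(b)$, so $b'=b$ by (\ref{late}), and then $\beta'=\beta$. By Beckmann's theorem, the inertia groups of $K_n/K_m$ above $\fP$ lie in the factor indexed by $\beta$, and they are the conjugates of $I$ there.

The primes of $K_n$ above $\fP$ have total weight $w(\fP)/\#I$. This weight is shared equally among at most $\#W_\ell/\#I$ conjugates of $I$. Let $\cQ$ consist of the primes with inertia group $I$, as $\fP$ varies. Then $w(\cQ)\geq\hh_f(b)/(2\,\#W_\ell)$, and we take $c$ to be the least of these numbers over the late points $b\in B_\ell$.
\end{proof}

The next two lemmas are unconditional. A sequence in a variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Over $\Kbar$, every Zariski dense sequence in a variety of positive dimension has a generic subsequence. We say that a sequence $\cQ_i$ of finite sets of primes \emph{escapes} if the least residue characteristic in $\cQ_i$ tends to infinity. The primes in $\cQ_i$ belong to a number field over which the $i$th point is defined.

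The first lemma applies equidistribution to congruent pairs of small points, as Ferraguti and Pagano do in \cite{FP} for Frobenius congruences.

\begin{lemma}\label{diagonal}
Let $(x_i,y_i)$ be a generic sequence in $\PP^1\times\PP^1$ with $\hh_g(x_i)+\hh_g(y_i)\to0$. If $\cQ_i$ escapes and $x_i\equiv y_i$ modulo every prime in $\cQ_i$, then $w(\cQ_i)\to0$.
\end{lemma}

\begin{proof}
Give $\mathcal{O}(1,1)$ the canonical adelic metric of $(g,g)$. For each place $v$ of $K$, let $\mu_v$ be the associated probability measure on the analytification of $\PP^1\times\PP^1$. Put $\lambda_v=-\log\|X_0Y_1-X_1Y_0\|_v$, with the usual normalizing factor $[K_v:\QQ_v]/[K:\QQ]$ included. For large $i$, let $\lambda_{v,i}$ be the average of $\lambda_v$ over the Galois orbit of $(x_i,y_i)$. Then
\[\sum_v\lambda_{v,i}=\hh_g(x_i)+\hh_g(y_i)\longrightarrow0.\]
Let $S$ be a finite set of places, containing the archimedean ones, outside which the metric is the standard one. For $v\notin S$ we have $\lambda_v\geq0$ and $\int\lambda_v\,d\mu_v=0$. Both $\PP^1\times\PP^1$ and $\Delta$ are invariant under $(g,g)$, so both have canonical height zero. The Mahler formula of Chambert-Loir and Thuillier \cite{CT} expresses the difference of these two heights as a positive multiple of $\sum_v\int\lambda_v\,d\mu_v$. Hence $\sum_{v\in S}\int\lambda_v\,d\mu_v=0$.

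By Yuan's theorem \cite[Theorem 3.1]{Yu}, the Galois orbits equidistribute to $\mu_v$. Since $\lambda_v$ is the increasing limit of the continuous functions $\min\{\lambda_v,R\}$, we get $\liminf_i\lambda_{v,i}\geq\int\lambda_v\,d\mu_v$. Therefore $\sum_{v\notin S}\lambda_{v,i}\to0$. This sum is at least $w(\cQ_i)$ for large $i$.
\end{proof}

The second lemma treats congruences to a fixed point, which need not have height zero.

\begin{lemma}\label{point}
For $s=1,2$, let $g_s$ be an endomorphism of $\PP^{N_s}$ of degree $d_s\geq2$, and let $X_s\subset\PP^{N_s}$ be a smooth irreducible closed subvariety, all over $\Kbar$. Suppose that $X=X_1\times X_2$ has dimension $r\geq2$, and fix $Q\in X(\Kbar)$. Let $P_i$ be a generic sequence in $X$ on which $\hh=\hh_{g_1}+\hh_{g_2}$ tends to $0$. If $\cQ_i$ escapes and $P_i\equiv Q$ modulo every prime in $\cQ_i$, then $w(\cQ_i)\to0$.
\end{lemma}

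\begin{proof}
Let $L$ be a number field of definition for the fixed data, and let $G_s$ be a homogeneous lift of $g_s$ with coefficients in $\mathcal{O}_L$. Let $q$ be a large integer; implied constants will not depend on $q$ or $i$. Choose $n_s$ so that $q_s=d_s^{n_s}$ satisfies $q\leq q_s<d_sq$.

The coordinates of the iterate $G_s^{n_s}$ have no common projective zero. By Macaulay's bound, the ideal they generate contains all forms of degree at least $(N_s+1)q_s$. Using this $q$ times, we see that the forms of degree $k_s=(N_s+1+q)q_s$ are spanned by the products
\[U(x_s)\cdot U'\big(G_s^{n_s}(x_s)\big),\]
where $U$ and $U'$ are monomials of degrees $(N_s+1)q_s$ and $q$. Among the products of one such form for $s=1$ and one for $s=2$, choose a basis $\Psi_1,\dots,\Psi_R$ for the forms of bidegree $(k_1,k_2)$ restricted to $X$. Then $R\asymp q^{2r}$.

Dehomogenize near $Q$ and choose local parameters there. The affine coordinates on $X$ become power series in these parameters. There is a finite set $S$ of places, independent of $q$, such that these series have $S$-integral coefficients, converge near the origin at the places in $S$, and parametrize the residue class of $Q$ at all other places. We also require good reduction of the $G_s$ outside $S$. Put $\nu=\lfloor q^{3/2}\rfloor$. The $\Psi_j$ have degree $O(q^2)$ and coefficients of size $e^{O(q^2)}$. By Cauchy's estimate, their Taylor coefficients of order less than $\nu$ are $S$-integers of size $e^{O(q^2)}$ at the places in $S$.

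Vanishing to order $\nu$ at $Q$ imposes $O(\nu^r)$ linear conditions. Siegel's lemma gives a form $\Psi=\sum c_j\Psi_j$, nonzero on $X$ and vanishing to this order, with $c_j\in\mathcal{O}_L$ and
\[\log|c_j|_v\leq O\big(\nu^rq^{-2r}\cdot q^2+\log q\big)=O(q)\]
at the archimedean places. Here we used $r\geq2$.

For large $i$ we have $\Psi(P_i)\neq0$. Write $P_i=(x_1,x_2)$ in homogeneous coordinates. At every place $v$,
\[|\Psi(x_1,x_2)|_v\leq C_v\prod_{s=1}^2\|x_s\|_v^{(N_s+1)q_s}\,\big\|G_s^{n_s}(x_s)\big\|_v^{q},\]
where $C_v=1$ at the finite places and $\log C_v=O(q)$ at the others. At $\fq\in\cQ_i$, the vanishing at $Q$ improves this bound by the absolute value of the $\nu$th power of a uniformizer. The product formula yields
\[\nu\,w(\cQ_i)\leq O(q)+\sum_{s=1}^2\Big((N_s+1)q_s\,h(x_s)+q\,h\big(g_s^{n_s}(x_s)\big)\Big)\leq O(q)+O(q^2)\,\hh(P_i).\]
Thus $\limsup_iw(\cQ_i)=O(q^{-1/2})$, and $q$ is arbitrary.
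\end{proof}

We can now prove the theorem. Let $x_i\in\PP^1(K_\infty)$ be distinct points with $\hh_g(x_i)\to0$. We claim that some $(f,g)$-correspondence contains a point $(\beta_i,x_i)$ with $\beta_i\in T$ for infinitely many $i$.

Let $n_i$ be minimal with $x_i\in\PP^1(K_{n_i})$. By Northcott's theorem $n_i\to\infty$. Lemma \ref{key}, with $p_0$ tending slowly to infinity, provides $\sigma_i,\beta_i,b_i$ and an escaping sequence $\cQ_i$ with $w(\cQ_i)\geq c$. We may assume that $b_i=b$ is constant. Since $\hh_g(\sigma_ix_i)=\hh_g(x_i)$, Lemma \ref{diagonal} shows that the points $(x_i,\sigma_ix_i)$ are not Zariski dense. Passing to a subsequence, we may assume that they lie on an irreducible curve $Y$. We have $Y\neq\Delta$ because $\sigma_ix_i\neq x_i$.

Adjoin to each $K_{n_i}$ a fixed field of definition of $Y$ and of the finitely many points of $Y\cap\Delta$, and replace $\cQ_i$ by the set of primes above it. For large $i$ these primes are unramified, so the weight is unchanged. In large residue characteristic, the reductions of $Y$ and $\Delta$ meet only at the reductions of points of $Y\cap\Delta$. After passing to a further subsequence, we therefore find a point $(t,t)\in Y\cap\Delta$ and subsets of the $\cQ_i$, with weights bounded away from zero, modulo which
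\[(\beta_i,x_i)\equiv(b,t).\]
Now $\hh_f(\beta_i)\to0$, since $\beta_i\in T_{n_i-\ell}$. By Lemma \ref{point}, the points $(\beta_i,x_i)$ are not Zariski dense. Hence infinitely many of them lie on an irreducible curve $Z$. It dominates both factors, because the $x_i$ are distinct and the degrees of the $\beta_i$ tend to infinity.

By Lemma \ref{group}, $f$ is postcritically infinite, so it is not conjugate to a power map, to $\pm$ a Chebyshev polynomial, or to a Latt\`es map. For such $f$, Ghioca, Nguyen and Ye \cite[Theorem 1.1]{GNY} prove that an irreducible curve which dominates both factors, and contains infinitely many points with $\hh_f+\hh_g$ tending to $0$, is an $(f,g)$-correspondence. This proves the claim.

Finally, there are at most countably many $(f,g)$-correspondences; enumerate them. If the theorem were false, we could choose distinct $x_i\in\PP^1(K_\infty)$ with $\hh_g(x_i)<1/i$ such that none of the first $i$ correspondences meets $T\times\{x_i\}$. This contradicts the claim.
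\end{proof}

Open image was used to generate the top layer of $\Gal(K_n/K)$ by inertia groups with few conjugates, and to separate the critical orbits in Lemma \ref{diophantine}(b). We do not know whether Theorem \ref{main} holds for every postcritically infinite map. The proof says nothing about R\'emond's conjecture itself, since a power map has no late points. It remains to prove Corollary \ref{cor}, for which we keep the reductions made above.

\begin{proof}[Proof \,(Corollary)]
(1) It suffices to show that there is no $(f,g)$-correspondence; the last assertion is then the case $g=x^2$. If a correspondence exists, then so does a periodic one. Its normalization carries an endomorphism $\varphi$ that is semiconjugate both to an iterate of $f$ and to an iterate of $g$. Since $f$ is postcritically infinite, it is enough to check the following: if $\pi\circ\varphi=\psi\circ\pi$ with $\pi$ nonconstant, then $\varphi$ is postcritically finite if and only if $\psi$ is. The ramification indices satisfy
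\[e_\pi(\varphi^n(y))\,e_{\varphi^n}(y)=e_{\psi^n}(\pi(y))\,e_\pi(y).\]
So every postcritical point of $\psi$ is the image of a critical point of $\pi$ or of a postcritical point of $\varphi$. Conversely, a critical point of $\varphi$ with infinite orbit has an iterated preimage $y$ with $e_\pi(y)=1$. Then $\pi(\varphi^n(y))$ is postcritical for $\psi$ for all large $n$, and these points form an infinite set.

(2) Suppose that $P_i\in J(K_\infty)$ are distinct points with heights tending to $0$. Lemma \ref{key} gives nonzero points $R_i=\sigma_iP_i-P_i$, also with heights tending to $0$, that reduce to $0$ modulo escaping sets of primes of weight at least $c$. Pass to a subsequence that is generic in an irreducible subvariety $Y$. The congruences force $0\in Y$, and $Y\neq\{0\}$. By the Bogomolov conjecture for abelian varieties \cite{Zh}, $Y$ is a torsion coset, hence an abelian subvariety.

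If $\dim Y\geq2$, embed $Y$ in a projective space to which multiplication by $2$ extends \cite{Fa}. Then Lemma \ref{point}, with $X_1=Y$ and $X_2$ a preperiodic point, gives a contradiction. If $\dim Y=1$, the $x$-coordinates of the $R_i$ are infinitely many small points for a Latt\`es map. This contradicts (1) over a finite extension of $K$.

(3) A correspondence $Z$ has only finitely many images under the iterates of $(f^r,g^s)$. On each image, the Weil heights of the two coordinates are comparable up to multiplicative and additive constants. Apply this along the orbit of a point, divide by the common degree, and pass to the limit. We obtain
\begin{equation}\label{comparable}
\hh_g(x)\asymp\hh_f(\beta)\qquad\text{for all }(\beta,x)\in Z(\Kbar).
\end{equation}
Now suppose that $(\beta,x)\in Z$ and $f^m(\beta)=a\in A$. Then $\hh_g(x)\asymp d^{-m}\hh_f(a)$, and $[K(x):K]\gg d^m$ by (\ref{product}). So $x$ is preperiodic for $g$ exactly when $a$ is preperiodic for $f$, and otherwise $\hh_g(x)\gg1/[K(x):K]$. By Theorem \ref{main}, all but finitely many of the other points have $\hh_g\geq\epsilon$. Both assertions follow.

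(4) Conjugate $f$ to $x^2+c$. It is postcritically infinite, and the identity is the only linear polynomial commuting with one of its iterates. By \cite[Theorems 1.1 and 1.5]{GNY}, every $(f,f)$-correspondence is therefore a component of a curve $f^i(X)=f^j(Y)$. Apply Theorem \ref{main} with $g=f$. Only finitely many pairs $(i,j)$ occur, and if $f^i(\beta)=f^j(x)$ with $\beta\in T_m$ and $m\geq i$, then $x\in T$. The vertices with $m<i$ account for only finitely many $x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Am} F. Amoroso, \emph{On a conjecture of G. R\'emond}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 15 (2016).
\bibitem{AD} F. Amoroso and R. Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory 80 (2000).
\bibitem{AT} F. Amoroso and L. Terracini, \emph{Bogomolov property and Galois representations}, arXiv:2403.03319.
\bibitem{Be} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. 419 (1991).
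\bibitem{BJ} R. Benedetto and J. Juul, \emph{Odoni's conjecture for number fields}, Bull. Lond. Math. Soc. 51 (2019).
\bibitem{BZ} E. Bombieri and U. Zannier, \emph{A note on heights in certain infinite extensions of $\QQ$}, Rend. Lincei Mat. Appl. 12 (2001).
\bibitem{BT} A. Bridy and T. Tucker, \emph{Finite index theorems for iterated Galois groups of cubic polynomials}, Math. Ann. 373 (2019).
\bibitem{CT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009).
\bibitem{CDPT} A. Conti, I. Del Corso, A. Plessis and L. Terracini, \emph{Small points in radical extensions of number fields}, arXiv:2607.29208.
\bibitem{Fa} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).
\bibitem{FP} A. Ferraguti and C. Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.
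\bibitem{GNY} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The Dynamical Manin--Mumford Conjecture and the Dynamical Bogomolov Conjecture for split rational maps}, J. Eur. Math. Soc. 21 (2019); arXiv:1511.06081.
\bibitem{GNT} C. Gratton, K. Nguyen and T. Tucker, \emph{ABC implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. 45 (2013).
\bibitem{Gr} R. Grigorchuk, \emph{Just infinite branch groups}, in New horizons in pro-$p$ groups, Birkh\"auser, 2000.
\bibitem{Ha} P. Habegger, \emph{Small height and infinite nonabelian extensions}, Duke Math. J. 162 (2013).
\bibitem{Hi} W. Hindes, \emph{The Vojta conjecture implies Galois rigidity in dynamical families}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Hu} K. Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. 191 (2020).
\bibitem{Od} R. W. K. Odoni, \emph{On the prime divisors of the sequence $w_{n+1}=1+w_1\cdots w_n$}, J. London Math. Soc. 32 (1985).
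\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.
\bibitem{PT} W. Peng and T. Tucker, \emph{Towards a theory of isogeny for arboreal representations}, arXiv:2612.43359.
\bibitem{Re} G. R\'emond, \emph{G\'en\'eralisations du probl\`eme de Lehmer et applications \`a la conjecture de Zilber--Pink}, Panor. Synth\`eses 52 (2017).
\bibitem{SiGCD} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).
\bibitem{SiADS} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Springer, 2007.
\bibitem{Sp} J. Specter, \emph{Polynomials with surjective arboreal Galois representations exist in every degree}, arXiv:1803.00434.
\bibitem{St} M. Stoll, \emph{Galois groups over $\QQ$ of some iterated polynomials}, Arch. Math. 59 (1992).
\bibitem{Vo1} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.
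\bibitem{Vo2} P. Vojta, \emph{On the ABC conjecture and Diophantine approximation by rational points}, Amer. J. Math. 122 (2000).
\bibitem{Yu} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008).
\bibitem{Zh} S. Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. 147 (1998).
\end{thebibliography}
\end{document}
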